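\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cout}{\mathrm{out}}
\newcommand{\cin}{\mathrm{in}}

\title{Online Graph Balancing and the Sample Complexity of Two Choices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{online graph balancing}, every arriving edge is assigned at once to one of its endpoints, and the cost is the largest load. For $T$ i.i.d.\ arrivals from a \emph{known} base graph on $n$ vertices, Bansal, Prabhu, Singla and Sundaram recently obtained the optimal competitive ratio $O(\log\log n)$. They asked whether this ratio survives when the graph is unknown, or is seen only through a sample.

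\medskip
We determine the optimal ratio for every number $N\ge 0$ of training samples. It is
\[
\Theta\!\left(\log\log n+\sqrt{\frac{\log n}{\log\Gamma}}\right),
\qquad\text{where}\quad \Gamma=2+\frac{\sqrt{\log n}}{\ln(1+T/N)}.
\]
The upper bound holds for all $T$ and all edge distributions. The lower bound holds already for $T=n$ uniform edges of a simple graph. Thus the ratio is $\Theta(\sqrt{\log n})$ without samples, and it is still $\Theta(\sqrt{\log n/\log\log n})$ with a sample polylogarithmically larger than the input. To reach $O(\log\log n)$, it is necessary and sufficient that $N/T\ge 2^{\Omega(\log n/(\log\log n)^2)}$. The known-graph theorem is one endpoint of this tradeoff.
\end{abstract}

\section{Introduction}

\emph{Online graph balancing} asks us to orient the edges of an $n$-vertex multigraph as they appear, while keeping the largest in-degree small. The vertices are machines, an edge is a unit job with two eligible machines, and the in-degree of a vertex is its \emph{load}. Against an adversary the optimal competitive ratio is $\Theta(\log n)$. It is attained by \emph{Greedy}, which picks the endpoint of smaller load \cite{ANR}.

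One can do exponentially better when the edges are independent draws from a \emph{base graph}. The complete graph gives the power-of-two-choices process, whose ratio is $\Theta(\log\log n)$ \cite{ABKU}, and Greedy achieves this bound on all regular graphs \cite{KP}. Bansal, Prabhu, Singla and Sundaram \cite{BPSS} showed that Greedy fails on irregular graphs, and gave a different algorithm that is $O(\log\log n)$-competitive on every base graph. Their algorithm starts by decomposing the base graph, so it must be given the graph. A scheduler is more likely to have a record of past arrivals. This leads to the problem with which their paper closes \cite[Direction 2]{BPSS}:

\begin{quote}
\emph{How much must an algorithm learn about the base graph to be $O(\log\log n)$-competitive, and what can it achieve with less?}
\end{quote}

\textbf{Unknown Graphs.}
Algorithms for random-order arrivals apply to an unknown base graph, and this gives the ratio $O(\log n/\log\log n)$ \cite{IKL}. The same work proves an $\Omega(\sqrt{\log n})$ lower bound for random order. That instance is a tree whose edges appear once each. Drawing $n$ i.i.d.\ edges from a tree creates so many repeats that the optimum itself becomes large, so the bound does not carry over directly. To our knowledge, the best published lower bound for i.i.d.\ arrivals was the $\Omega(\log\log n)$ of \cite{ABKU}, with or without samples.

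\subsection{Our Results and High-Level Overview}

We give a tight answer for every sample size. The algorithm first sees $N$ training edges and then serves $T$ arrivals, all drawn independently from the same unknown distribution. Put
\begin{equation}\label{eq:phi}
\Lambda=\ln\Big(1+\frac TN\Big),\qquad
\Gamma=2+\frac{\sqrt{\log n}}{\Lambda},\qquad
\Phi=\log\log n+\sqrt{\frac{\log n}{\log\Gamma}},
\end{equation}
with $\Lambda=\infty$ and $\Gamma=2$ when $N=0$.

\begin{theorem}\label{thm:upper}
For all $n$, $T$ and $N\ge0$, there is a deterministic polynomial-time algorithm that is $O(\Phi)$-competitive for every distribution on the edges of $K_n$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $T=n$ and $N\ge0$. For every randomized algorithm there is a simple graph $G$ on $n$ vertices such that, for uniform edges of $G$, the expected optimum is $O(1)$ and the algorithm has expected maximum load $\Omega(\Phi)$.
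\end{theorem}

In terms of $K=N/T$, the main regimes are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll}
\hline
Training edges per arrival & Optimal ratio\\
\hline
$0\le K\le 2^{-\sqrt{\log n}}$ & $\Theta(\sqrt{\log n})$\\
$2^{-(\log n)^{0.49}}\le K\le(\log n)^{O(1)}$ & $\Theta(\sqrt{\log n/\log\log n})$\\
$\log n\le K\le 2^{\log n/(\log\log n)^2}$ & $\Theta(\sqrt{\log n/\log K})$\\
$K\ge 2^{\log n/(\log\log n)^2}$ & $\Theta(\log\log n)$\\
\hline
\end{tabular}
\end{center}

So the question of \cite{BPSS} has a negative answer for unknown graphs. It also has a negative answer when a constant fraction of an adversarial input is revealed beforehand (Section~\ref{sec:lower}). On the other hand, $n^{1+o(1)}$ samples suffice for the optimal ratio when $T=n$, although the base graph may have $\Theta(n^2)$ edges. An algorithm that knows the distribution can generate its own samples, so Theorem~\ref{thm:upper} contains the main theorem of \cite{BPSS} and extends it to nonuniform distributions. Theorem~\ref{thm:lower} also applies to restricted assignment and unrelated machines, which include graph balancing.

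The proofs have four ingredients.

\textbf{(1) Increasing Paths.}
We designate one endpoint of each edge as its \emph{tail}, and run Greedy with separate counters for tails and heads. Call a vertex heavy if it is the tail of about $\theta$ times the optimum many edges. A large load forces a long path, increasing in a degeneracy order of the input, on which every second vertex is heavy. There are few increasing paths, however large the degrees are. If heavy vertices have probability $\Gamma^{-\Omega(\theta)}$, the resulting ratio is $O(\theta+\log n/(\theta\log\Gamma))$. Optimizing $\theta$ gives the square root in \eqref{eq:phi}.

\textbf{(2) Learning the Tails.}
With few samples, we read the tails off a degeneracy order of everything seen so far. With many samples, we learn by peeling a decomposition like that of \cite{BPSS}. The part of the distribution that is too fine to learn remains as a class of \emph{rare} edges, whose rate at each tail is $K^{-\Omega(1)}$.

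\textbf{(3) Inflating the Rare Edges.}
The path count needs a graph that is fixed before we know which vertices are heavy. We build one by making heavy vertices $K^{\Omega(\theta)}$ times more likely. Halving the edge set of each heavy vertex shows that this inflated graph still has a small optimum. The true heavy vertices are a sparse random subset of it.

\textbf{(4) Hidden Climbers.}
The lower bound has $\theta$ levels of hubs. Most vertices that meet a hub at a new level must take that edge themselves, or the hubs overload. A few special vertices should always pass it to the hub. With probability $\Gamma^{-O(\theta)}$, a special vertex has no training edge to these levels and then meets them in increasing order. It looks ordinary at each step and collects load $\Omega(\theta)$. The construction needs $\Gamma^{O(\theta^2)}$ vertices.

\textbf{Organization.}
Section~\ref{sec:prelim} sets up the problem and proves the path lemma. Section~\ref{sec:few} treats few samples. Section~\ref{sec:decomp} learns the decomposition, and Section~\ref{sec:many} uses it to finish Theorem~\ref{thm:upper}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, and Section~\ref{sec:conc} lists open problems.

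\subsection{Further Related Work}

\emph{Load balancing with a sample.}
Argue, Frieze, Gupta and Seiler \cite{AFGS} studied restricted assignment when a random fraction of the input is revealed in advance, a model related to that of \cite{KNR}. Faw, Singla and Wang \cite{FSW} recently showed that one sample per job gives a $(1+\epsilon)$-competitive algorithm on $n$ unrelated machines, provided the optimum is $\Omega(\epsilon^{-2}\log n)$ times the largest job size. These results need a large optimum, whereas the hard case for us is a constant optimum.

\emph{Learned weights.}
One predicted weight per machine is enough to guide a good online assignment \cite{LLMV,LX}. Such weights can be learned from samples when the expected optimum is large \cite{LMRX}. Theorem~\ref{thm:lower} limits every method that learns from samples, whatever form its predictions take.

\emph{Sources of techniques.}
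We take four ideas from \cite{BPSS}: splitting each vertex in two, the log-skewness bound, doubly exponential classes, and class thresholds followed by Greedy on small components. Sections~\ref{sec:decomp} and~\ref{sec:overflow} adapt them, with full proofs. The component bound is a shattering argument in the style of Beck \cite{Beck}. Re-solving on the observed prefix, with an analysis that runs backwards in time, comes from \cite{KRTV}. Geometrically spaced rates that confuse the endpoints of an edge are used in the lower bound of \cite{IKL}. A special vertex hidden among many similar ones appears in lower bounds for contention resolution \cite{FLT}.

\section{Preliminaries and Split-Greedy}\label{sec:prelim}

Logarithms are binary unless written $\ln$, and $n$ exceeds a sufficiently large constant. In the upper bounds, \emph{with high probability} (whp) means with probability $1-O(1/n)$.

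\subsection{Problem Definition}

\begin{definition}[Graph Balancing with Samples]
Let $\mu$ be an unknown distribution on pairs of distinct elements of $[n]$. The algorithm is given $n$, $T\ge 1$, and $N$ independent \emph{training edges} from $\mu$, which create no load. Then $T$ further independent edges arrive one by one, and each must be assigned irrevocably to an endpoint.
\end{definition}

For a multigraph $H$, let $M^*(H)$ be the least possible maximum load. Let $\opt$ be the expectation of $M^*$ for the $T$ arrivals. An algorithm is \emph{$\alpha$-competitive} if its expected maximum load is at most $\alpha\cdot\opt$ for every $\mu$.

\subsection{Simple Properties of OPT}

The function $M^*$ is monotone and subadditive under unions, and each vertex set $U$ spans at most $M^*(H)|U|$ edges. In particular, $cT$ independent edges from $\mu$ have expected optimum at most $\lceil c\rceil\opt$.

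We have $\opt\ge\max\{1,T/n\}$, so no assignment has load above $n\cdot\opt$. \emph{Events of probability $O(1/n)$ therefore cost only $O(\opt)$, and it suffices to prove bounds that hold whp.}

The \emph{peeling order} of $H$ repeatedly removes a vertex of minimum remaining degree, breaking ties by index \cite{MB}. In this order each vertex has at most $\kappa(H)$ edges to later vertices. Here the \emph{degeneracy} $\kappa(H)$ is the largest minimum degree of a subgraph, with parallel edges counted. It is monotone in $H$, and $\kappa(H)\le2M^*(H)$.

\begin{fact}[\cite{ANR}]\label{fact:greedy}
If the components of $H$ have at most $s$ vertices, then Greedy has maximum load $O(\log s)\cdot M^*(H)$, for any arrival order and any tie-breaking.
\end{fact}

\subsection{Split-Greedy and Increasing Paths}

Suppose each arrival comes with one endpoint $u$ designated as its \emph{tail}. The other endpoint $v$ is its \emph{head}. \emph{Split-Greedy} keeps two counters $\cout(x)$ and $\cin(x)$ for each vertex $x$, initially zero. If $\cout(u)\le\cin(v)$, it assigns the edge to $u$ and increments $\cout(u)$. Otherwise it assigns the edge to $v$ and increments $\cin(v)$.

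This is Greedy on a multigraph with $2n$ vertices whose optimum is at most that of the input. Hence it is $O(\log n)$-competitive on every sequence.

Given an integer $h\ge1$, call a vertex \emph{heavy} if it is the tail of at least $h$ arrivals.

\begin{lemma}[Path Lemma]\label{lem:path}
Let $H$ be a multigraph that contains all arrivals with a heavy tail, and let $\kappa\ge\kappa(H)$ be an integer. Suppose a counter reaches $h+2d(\kappa+1)$. Then some $2d$ arrivals form a path in $H$ that is increasing in the peeling order of $H$. Moreover, the vertices in even positions on this path are all heavy, or those in odd positions are.
\end{lemma}

\begin{proof}
Suppose a counter of $x$ reaches $\ell+\kappa+1$, where $\ell\ge h$. Consider the $\kappa+1$ arrivals that raised it from $\ell$ to this value. Each chose the smaller of two counters, so both of these counters were at least $\ell$. In particular its tail is heavy, and it lies in $H$.

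At most $\kappa$ edges of $H$ join $x$ to later vertices. Hence one of these arrivals joins $x$ to an earlier vertex, whose counter of the opposite kind is at least $\ell$.

Apply this step $2d$ times. We obtain a decreasing path whose vertices have counters of value at least $h$, alternating between the two kinds. Every vertex with $\cout\ge h$ is heavy.
\end{proof}

There are at most $n\kappa^{2d}$ increasing paths with $2d$ edges in $H$. This gives the form of the lemma that we mostly use.

\begin{corollary}\label{cor:path}
Fix $H$, an integer $\kappa\ge\max\{1,\kappa(H)\}$, and $\delta\le\min\{1/2,\kappa^{-4}\}$. Consider a random run in which all arrivals with a heavy tail lie in $H$. Suppose each vertex set $U$ is entirely heavy with probability at most $\delta^{|U|}$. Then whp the maximum load is
\[
O\Big(h+\kappa+\frac{\kappa\log n}{\log(1/\delta)}\Big).
\]
\end{corollary}

\begin{proof}
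Let $d=\lceil4\log n/\log(1/\delta)\rceil$. By Lemma~\ref{lem:path}, a counter reaches $h+2d(\kappa+1)$ with probability at most $2n\kappa^{2d}\delta^d\le2n\delta^{d/2}\le2/n$.
\end{proof}

\section{Algorithm for Few Samples}\label{sec:few}

\begin{theorem}\label{thm:few}
If $N\le T\log^{20}n$, there is an $O(\sqrt{\log n/\log\Gamma})$-competitive algorithm.
\end{theorem}

Throughout the range $T\le N\le T\log^{20}n$ we have $\log\Gamma=\Theta(\log\log n)$. We may therefore discard training edges and assume $N\le T$. Set
\[
\theta=\Big\lceil\sqrt{\log n/\log\Gamma}\,\Big\rceil,\qquad M=N+T,\qquad s_0=\max\{N,\lfloor e^{-\theta}M\rfloor\}.
\]
List the training edges, followed by the arrivals, as $e_1,\dots,e_M$.

\begin{algo}\label{alg:few}
Run two separate copies of Split-Greedy.
\begin{enumerate}
\item An arrival $e_s$ with $s\le s_0$ is \emph{early}. It goes to the first copy, with its smaller-index endpoint as tail.
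\item An arrival $e_s$ with $s>s_0$ is \emph{late}. It goes to the second copy. Its tail is the endpoint that comes first in the peeling order of the multigraph $\{e_1,\dots,e_s\}$.
\end{enumerate}
\end{algo}

Condition on the multigraph $Z=\{e_1,\dots,e_M\}$, so that its edges are in uniformly random order. Let $\kappa=\kappa(Z)\ge1$. Since $M\le2T$, we have $\E[\kappa]\le4\opt$. Also put
\[
\sigma=\sum_{s_0<s\le M}\frac1s\ \le\ \min\{\Lambda,\theta+1\}.
\]

\begin{lemma}\label{lem:tails}
For every vertex set $U$ and every $h>0$, the probability that at least $h|U|$ late arrivals have their tail in $U$ is at most $(e\kappa\sigma/h)^{h|U|}$.
\end{lemma}

\begin{proof}
Reveal the edges from last to first. Given $e_{s+1},\dots,e_M$, we know the multigraph $\{e_1,\dots,e_s\}$ and its peeling order, and $e_s$ is a uniformly random edge of it. At most $\kappa|U|$ of its edges have their earlier endpoint in $U$. So the tail of $e_s$ lies in $U$ with conditional probability at most $\kappa|U|/s$.

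The number $X$ of such late arrivals therefore satisfies $\E[z^X]\le\exp((z-1)\kappa\sigma|U|)$ for $z\ge1$. Apply Markov's inequality with $z=h/(\kappa\sigma)$. If this $z$ is below $1$, the claim is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
We show that whp each copy has maximum load $O(\theta\kappa)$.

\textbf{Late arrivals.}
Take $h=24\theta\kappa$. We claim that $e\sigma/(24\theta)\le\Gamma^{-1/2}$. For $\Gamma\le16$ this follows from $\sigma\le2\theta$. For $\Gamma>16$ it follows from
\[
\frac\sigma\theta\le\frac\Lambda\theta\le\frac{\sqrt{\log\Gamma}}{\Gamma-2}\le\Gamma^{-1/2}.
\]
By Lemma~\ref{lem:tails}, Corollary~\ref{cor:path} applies with $H=Z$ and $\delta=\Gamma^{-12\theta\kappa}$. The load is $O(\theta\kappa+\log n/(\theta\log\Gamma))=O(\theta\kappa)$.

\textbf{Early arrivals.}
These exist only if $e^{-\theta}M>N$, that is, only if $\Lambda>\theta$. In that case $\Gamma\le2+\sqrt{\log\Gamma}$, so $\Gamma<4$ and $\theta\ge\sqrt{(\log n)/2}$. Also, any $t$ given edges of $Z$ are all early with probability at most $e^{-\theta t}$.

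Suppose first that $\kappa\le e^{\theta/2}$. Apply Lemma~\ref{lem:path} with $H=Z$, $h=1$ and $d=\lceil2\ln n/\theta\rceil=O(\theta)$. An increasing path of $2d$ early edges exists with probability at most $n\kappa^{2d}e^{-2d\theta}\le1/n$. So whp the load is $O(\theta\kappa)$.

Suppose now that $\kappa>e^{\theta/2}$, and note that $e^{\theta/2}\ge\log^2n$. By the Chernoff bound for sampling without replacement, whp every vertex has $O(\kappa e^{-\theta}+\log n)$ early edges to later vertices in the peeling order of $Z$. This bounds the optimum of the early edges. By Fact~\ref{fact:greedy}, the load is $O(\log n\cdot(\kappa e^{-\theta}+\log n))=O(\kappa)$.
\end{proof}

\section{Learning a Graph Decomposition}\label{sec:decomp}

In this section and the next, $K=N/T\ge\log^{20}n$, so $\log\Gamma=\Theta(\log K)$. We may assume $K\le n$, because $\Phi=\Theta(\log\log n)$ for all $K\ge n$. We may also assume $T\ge\log^2n$, since otherwise Greedy is $O(\log\log n)$-competitive by Fact~\ref{fact:greedy}.

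The \emph{rate} of a set $S$ of pairs is $2T\mu(S)$. Let $\Pi$ be the multigraph in which each pair appears an independent Poisson number of times, with mean equal to its rate. We couple $\Pi$ with the arrivals so that whp it contains all of them. By subadditivity,
\begin{equation}\label{eq:pi}
\E[M^*(\Pi)]\le\E\big[\lceil|\Pi|/T\rceil\big]\cdot\opt\le3\opt.
\end{equation}

\subsection{A Skewness Bound}

The next lemma is the log-skewness bound of \cite{BPSS}, in a form suited to rates. Suppose that every pair has been given a tail.

\begin{lemma}\label{lem:skew}
Let $k\ge6\opt$ be an integer, let $0<\lambda\le1$, and let $A,B\subseteq[n]$ with $B\ne\emptyset$. Suppose that for each $u\in A$, the pairs with tail $u$ and head in $B$ have rate at least $\lambda$. Then $|A|\le8e(4k/\lambda)^{4k}|B|$.
\end{lemma}

\begin{proof}
Let $A'$ consist of those $u\in A$ that are the tail of at least $4k$ edges of $\Pi$ with head in $B$. The vertices of $A$ join $A'$ independently, each with probability at least $e^{-1}(\lambda/4k)^{4k}$.

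If the claimed bound fails, then $\E|A'|>8|B|$. By Chebyshev's inequality, $|A'|\ge|B|$ with probability at least $1/2$. In that event $A'\cup B$ spans at least $4k|A'|$ edges on at most $2|A'|$ vertices, so $M^*(\Pi)\ge2k$. Thus $\E[M^*(\Pi)]\ge k$, contradicting \eqref{eq:pi}.
\end{proof}

\subsection{Decomposition by Peeling}

Let $k\le12\log n$ be a positive integer, which serves as a guess for $\opt$. Define
\[
\lambda_0=4k,\qquad\lambda_1=\log^{-2}n,\qquad\lambda_{i+1}=\lambda_i^2\ \ (i\ge1),\qquad\Delta_i=\lambda_{i+1}^{-12k}\ \ (i\ge0).
\]
Let $I$ be the last index with $\lambda_I\ge K^{-1/2}$, and put $\epsilon=\lambda_I$. Then $1\le I=O(\log\log n)$ and $K^{-1/2}\le\epsilon<K^{-1/4}$.

\begin{definition}[$k$-Decomposition]
A \emph{$k$-decomposition} gives each pair a tail and partitions the pairs into classes $C_0,\dots,C_{I-1}$ and a \emph{rare} class $E_I$. For every vertex $x$ we require that:
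\begin{enumerate}
\item[(i)] the pairs of $C_i$ with tail $x$ have rate at most $\lambda_i$;
\item[(ii)] the pairs of $C_i$ with head $x$ have rate at most $\Delta_i$;
\item[(iii)] the rare pairs with tail $x$ have rate at most $\epsilon$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:decomp}
There is a polynomial-time procedure that uses at most $N/2$ training edges and whp does one of the following. Either it returns a $k$-decomposition with $k\le12\min\{\opt,\log n\}$, or it correctly reports that $\opt>\log n$.
\end{lemma}

\begin{proof}
\textbf{Tests.}
To \emph{test} a set of pairs at a threshold $\lambda\ge\epsilon$, estimate its rate from a fresh batch of $\Theta(T\log n/\epsilon)$ training edges. Call the set \emph{small} if the estimate is at most $3\lambda/4$, and \emph{large} otherwise. By the Chernoff bound, the following holds except with probability $n^{-3}$: a small set has rate at most $\lambda$, and a large set has rate at least $\lambda/2$.

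Each step below runs at most $n$ tests on one common batch. There are $O(\log^2n)$ steps in all, and they use $O(T\sqrt K\log^3n)\le N/2$ edges. Whp every test is correct, and we assume this from now on.

We try the powers of two $k\le12\log n$ in increasing order. An attempt consists of the stages below. It is abandoned if some stage has not ended after $\lfloor\log n\rfloor+1$ rounds.

\textbf{Choosing tails.}
Start with $U=[n]$. In each round, test for every $x\in U$ the pairs inside $U$ that contain $x$, at threshold $4k$. Remove from $U$ all vertices whose set is small. The stage ends when $U$ is empty. The tail of a pair is its endpoint that was removed first, with ties broken by index. The set $E_0$ of all pairs now has rate at most $\lambda_0$ at each tail.

\textbf{Extracting class $i$.}
For $i=0,\dots,I-1$, suppose $E_i$ has rate at most $\lambda_i$ at each tail. Start with $A=B=[n]$. A pair of $E_i$ is \emph{live} while its tail is in $A$ and its head is in $B$. A round has two steps.
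\begin{enumerate}
\item[(a)] For each $u\in A$, test the live pairs with tail $u$ at threshold $\lambda_{i+1}$. If this set is small, put it in $E_{i+1}$ and remove $u$ from $A$.
\item[(b)] For each $v\in B$, test the live pairs with head $v$ at threshold $\Delta_i$. If this set is small, put it in $C_i$ and remove $v$ from $B$.
\end{enumerate}
The stage ends when $B$ is empty, and then $E_i=C_i\sqcup E_{i+1}$. A vertex leaves each of $A$ and $B$ at most once. So $C_i$ satisfies (i) and (ii), and $E_{i+1}$ has rate at most $\lambda_{i+1}$ at each tail. Hence a completed attempt yields a $k$-decomposition.

\textbf{Progress.}
It remains to show that an attempt with $k\ge6\opt$ is completed. This gives $k\le12\opt$ for the first completed attempt. It also shows that $\opt>\log n$ if all attempts are abandoned.

In the first stage, \eqref{eq:pi} shows that the pairs inside $U$ have total rate at most $k|U|/2$. Each vertex that stays in $U$ is incident to rate at least $2k$. Thus every round at least halves $U$.

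In the stage for class $i$, after step (a) each $u\in A$ is the tail of live pairs of rate at least $\lambda_{i+1}/2$. Since $8k\le\log^2n\le1/\lambda_{i+1}$, Lemma~\ref{lem:skew} gives
\[
|A|\le8e\,(8k/\lambda_{i+1})^{4k}|B|\le\lambda_{i+1}^{-9k}|B|.
\]
The live pairs therefore have total rate at most $\lambda_i|A|\le\lambda_{i+1}^{-10k}|B|$. Each head that survives step (b) carries rate at least $\Delta_i/2$. So at most $2\lambda_{i+1}^{2k}|B|\le|B|/2$ heads survive.
\end{proof}

\section{Algorithm for Many Samples and Analysis}\label{sec:many}

Together with Theorem~\ref{thm:few}, the following result proves Theorem~\ref{thm:upper}.

\begin{theorem}\label{thm:many}
If $K=N/T\ge\log^{20}n$, there is an $O(\log\log n+\sqrt{\log n/\log K})$-competitive algorithm.
\end{theorem}

\subsection{The Algorithm}

Run the procedure of Lemma~\ref{lem:decomp}. Suppose it reports that $\opt>\log n$. We then choose tails as in Algorithm~\ref{alg:few}, using $T$ unused training edges, and assign each arrival to its tail. Here all arrivals are late and $\sigma\le\ln2$. By Lemma~\ref{lem:tails} with $|U|=1$, whp all loads are at most $4\kappa+2\log n$. The expected maximum load is thus $O(\opt)$.

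Otherwise we have a $k$-decomposition with $k\le12\min\{\opt,\log n\}$, and we condition on it. Set $\tau_0=\lceil40k\log\log n\rceil$, and $\tau_i=40k$ for $i\ge1$.

\begin{algo}
Process an arrival with tail $u$ as follows.
\begin{enumerate}
\item \emph{Threshold rule.} If it is among the first $\tau_i$ arrivals in $C_i$ with tail $u$, assign it to $u$.
\item \emph{Overflow rule.} If it is any other arrival in some $C_i$, pass it to Greedy. All classes share one copy of Greedy, which counts only these edges.
\item \emph{Rare rule.} If it is rare, pass it to a separate copy of Split-Greedy.
\end{enumerate}
\end{algo}

The threshold rule contributes at most $\sum_{i<I}\tau_i=O(\log\log n)\cdot\opt$ to any load. The other two rules are covered by the following lemmas.

\begin{lemma}\label{lem:overflow}
Whp, the edges passed to Greedy form components with $O(\log^2n)$ vertices.
\end{lemma}

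\begin{lemma}\label{lem:rare}
The rare edges create expected maximum load $O(\sqrt{\log n/\log K})\cdot\opt$.
\end{lemma}

By Fact~\ref{fact:greedy} and Lemma~\ref{lem:overflow}, the overflow rule costs $O(\log\log n)\cdot\opt$ in expectation. So the two lemmas imply Theorem~\ref{thm:many}.

\subsection{Bounding the Components of the Overflow Edges}\label{sec:overflow}

\begin{proof}[Proof of Lemma~\ref{lem:overflow}]
The \emph{bundle} $(u,i)$ consists of the edges of $\Pi$ in $C_i$ with tail $u$. It \emph{overflows} if it has more than $\tau_i$ edges. When $\Pi$ contains the arrivals, every edge passed to Greedy lies in an overflowing bundle.

Bundles are independent. The size $X$ of a class-$i$ bundle is Poisson with mean at most $\lambda_i$, and
\[
\Pr[X\ge\tau_i]\le\lambda_{i+1}^{20k}.
\]
Indeed, for $i\ge1$ this probability is at most $\lambda_i^{40k}$. For $i=0$ it is at most $(4ek/\tau_0)^{\tau_0}\le2^{-\tau_0}$.

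Fix a vertex $x$. In class $i$, it is the tail of one bundle and the head of at most $\Delta_i$ edges in expectation. Given the presence of one such edge, the rest of its bundle has its original Poisson law. Hence the expected number of overflowing bundles that touch $x$ is at most
\[
\xi:=\sum_{i<I}(1+\Delta_i)\lambda_{i+1}^{20k}=O(\log^{-16}n).
\]

Since $k=O(\log n)$, there is a $D=O(\log n)$ such that whp every bundle touches at most $D$ vertices. For a bundle $b$, let $S_b$ be its vertex set if it overflows and touches at most $D$ vertices, and let $S_b=\emptyset$ otherwise.

Suppose that $t=\lceil\log n\rceil$ of the nonempty sets $S_b$ lie in one component of the hypergraph formed by these sets. Then we can label a rooted plane tree on $t$ nodes with distinct bundles, so that the set of each non-root node meets the set of its parent. There are at most $4^t$ such trees.

For a fixed tree, we sum the probability of this event over all labelings, removing one leaf at a time. By independence each removed leaf contributes a factor of at most $D\xi$, and the root contributes at most $n\xi$. The total is at most $4^t\,n\xi\,(D\xi)^{t-1}\le1/n$. So whp every component has at most $tD=O(\log^2n)$ vertices.
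\end{proof}

\subsection{Bounding the Load of the Rare Edges}

\begin{proof}[Proof of Lemma~\ref{lem:rare}]
Put $\theta=\lceil\sqrt{\log n/\log K}\,\rceil$, $h=2\theta+1$ and $\delta=\epsilon^\theta$. Let $X_u$ be the number of rare edges of $\Pi$ with tail $u$. It is Poisson with mean at most $\epsilon$. Hence $\Pr[X_u=t+1]\le\epsilon\Pr[X_u=t]$ for every $t$, and so
\begin{equation}\label{eq:shift}
\Pr[X_u\ge s+a]\le\epsilon^a\Pr[X_u\ge s]\qquad\text{for integers }s,a\ge0.
\end{equation}

\textbf{The inflated graph.}
Define independent variables $Y_u$ by
\[
\Pr[Y_u=t]=\Pr[X_u=t]/\delta\qquad(t\ge h),
\]
with the remaining probability on $0$. This is valid because $\Pr[X_u\ge h]\le\epsilon^h\le\delta$. Form a multigraph $H$ by giving each $u$ a total of $Y_u$ independent edges, drawn from $\mu$ conditioned on being rare with tail $u$. Then \emph{mark} each vertex independently with probability $\delta$.

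The edges of $H$ with marked tails have the same joint law as the rare edges of $\Pi$ whose tail $u$ has $X_u\ge h$. Couple the two so that they coincide. When $\Pi$ contains the arrivals, every heavy vertex of the Split-Greedy run is marked, and all arrivals with a heavy tail lie in $H$. Given $H$, a set $U$ is entirely marked with probability $\delta^{|U|}$.

\textbf{The inflated graph has a small optimum.}
For $s\ge1$ let $t=\max\{2s-1,h\}$. Then $t-s\ge(t-1)/2\ge\theta$, so \eqref{eq:shift} gives
\begin{equation}\label{eq:half}
\Pr\big[\lceil Y_u/2\rceil\ge s\big]=\Pr[X_u\ge t]/\delta\le\Pr[X_u\ge s].
\end{equation}
Split the edges at each tail into a first and a second half, each of size at most $\lceil Y_u/2\rceil$. This writes $H$ as a union of two multigraphs. By \eqref{eq:half}, each of them can separately be coupled to be a subgraph of a copy of $\Pi$. Subadditivity and \eqref{eq:pi} now give $\E[M^*(H)]\le6\opt$. Thus $\kappa:=\max\{1,\kappa(H)\}$ satisfies $\E[\kappa]\le13\opt$.

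Inequality \eqref{eq:half} also shows that whp every $Y_u$ is $O(\log n)$. In that case $\kappa=O(\log n)$. Since $\delta\le K^{-1/4}\le\log^{-5}n$, we get $\delta\le\kappa^{-4}$.

We can now apply Corollary~\ref{cor:path} conditionally on $H$, treating the run as empty in the negligible event that $\Pi$ does not contain the arrivals. Whp the load is
\[
O\Big(\theta+\kappa+\frac{\kappa\log n}{\theta\log K}\Big)=O(\theta\kappa).
\]
Taking expectations proves the lemma.
\end{proof}

\section{Lower Bound for All Algorithms}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. For $G=K_n$ and $T=n$, the expected optimum is $O(1)$, and every online algorithm has expected maximum load $\Omega(\log\log n)$ even if it knows $G$ \cite{ABKU}. Samples from a known graph are of no help. It therefore remains to force load $\Omega(\theta)$, where
\[
\theta=2\Big\lfloor\tfrac1{90}\sqrt{\log n/\log\Gamma}\Big\rfloor.
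\]
We may assume $\theta\ge2$. Put
\[
F=\lceil(150\Gamma)^\theta\rceil,\qquad Q=F^{10},\qquad\rho=n^{-1/2}.
\]
Since $\log F\le10\theta\log\Gamma$, we have $Q^{2\theta}\le n^{1/10}$.

\textbf{The Time Scale.}
Let $K=N/n$, and define
\[
s_0=10\max\{K,e^{-\theta}\},\qquad\gamma=\frac{\ln(1+1/s_0)}\theta,\qquad s_j=s_0e^{j\gamma}\quad(1\le j\le\theta).
\]
Thus $s_\theta=s_0+1$. By concavity of the logarithm, $\ln(1+1/s_0)\ge\min\{\Lambda,\theta\}/10$. We also have $\theta/\Lambda\le\Gamma$ and $K\le1/\Lambda\le\Gamma$. It follows that
\begin{equation}\label{eq:scales}
\frac1{10\Gamma}\le\gamma\le1,\qquad\frac1F\le s_j\le F\quad(0\le j\le\theta).
\end{equation}

\textbf{The Graph.}
The graph is bipartite. Its left side $L$ has $\lfloor n/4\rfloor$ vertices. Its right side consists of \emph{hubs}, in levels $R_0,\dots,R_\theta$ of sizes
\[
m_0=\lfloor n/2\rfloor,\qquad m_j=\lceil nQ^{1-2j}\rceil\quad(1\le j\le\theta).
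\]
Isolated vertices bring the total to $n$.

Each left vertex independently receives a hidden \emph{type} $a\in\{0,\dots,\theta\}$. Type $a\ge1$ has probability $q_a=Q^{-2a}$, and type $0$ has the remaining probability $q_0\ge1/2$. Define
\[
w(a,j)=\begin{cases}
1&j=0,\\
1/s_j&1\le j\le a,\\
F^{-6}&j=a+1,\\
0&j>a+1.
\end{cases}
\]
A left vertex of type $a$ is joined to each hub in $R_j$ independently with probability
\[
\pi(a,j)=\frac{w(a,j)}{\rho m_j}.
\]
This is less than $1$ because $m_j\ge n^{9/10}$. Call the resulting simple graph $G$. Level $0$ serves only to make the total arrival rate $\Theta(n)$.

\textbf{The Timed Model.}
Every edge of $G$ \emph{rings} at the times of an independent Poisson process of rate $\rho$. The rings in $[0,s_0]$ are training edges, and those in $(s_0,s_\theta]$ are arrivals. The algorithm sees the ring times and knows the construction, including $L$ and the levels. It is not told the types or $G$.

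We first show that every algorithm does badly in this model, and then that the optimum is constant.

\begin{lemma}\label{lem:lbalg}
In the timed model, every algorithm has maximum load above $\theta/2$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
For $j\ge1$, a \emph{$j$-record} of $x\in L$ is an arrival joining $x$ to $R_j$ such that no earlier ring, including the training rings, joins $x$ to $R_j\cup\dots\cup R_\theta$. A record is \emph{passed} if the algorithm assigns it to its hub while that hub has load below $\theta/2$. Let $P_j^a$ be the number of passed $j$-records of vertices of type $a$.

\textbf{Few records of type $\theta$ are passed.}
Fix $x$ and $j$. Consider a history of the rings at $x$ that ends with a $j$-record on a pair $xy$ at time $t$. We compare its likelihood under type $j-1$ with its likelihood under type $\theta$. Given the type, the pairs at $x$ are independent, so each likelihood is a product over pairs.
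\begin{itemize}
\item The pairs at levels below $j$ contribute the same factor under both types.
\item The pair $xy$ contributes $\pi(a,j)\rho e^{-\rho t}$. The ratio of the two factors is $F^{-6}s_j\ge F^{-7}$.
\item Every other pair at a level $i\ge j$ has not rung, and contributes $1-\pi(a,i)(1-e^{-\rho t})$. By \eqref{eq:scales} we have $w(j-1,i)\le w(\theta,i)$, so this factor is at least as large under type $j-1$.
\end{itemize}
Whether the record is passed depends only on this history, the rings at other left vertices, and the algorithm's random bits. The last two are independent of the type and rings of $x$. Integrating over histories and summing over $x$ gives
\[
\E[P_j^{j-1}]\ge\frac{q_{j-1}}{q_\theta F^7}\,\E[P_j^\theta].
\]
A hub receives at most $\theta/2$ passed records, so $P_j^{j-1}\le m_j\theta/2\le\theta nQ^{1-2j}$. Since $q_{j-1}\ge Q^{2-2j}/2$, we obtain
\begin{equation}\label{eq:fewpassed}
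\sum_{j=1}^\theta\E[P_j^\theta]\le\theta\cdot\frac{2\theta nq_\theta F^7}{Q}=\frac{2\theta^2nq_\theta}{F^3}.
\end{equation}

\textbf{Many records of type $\theta$ must be passed.}
A \emph{climber} is a vertex of type $\theta$ whose first ring to $R_j$ lies in $(s_{j-1},s_j]$ for every $1\le j\le\theta$. A climber has a $j$-record for every such $j$.

Write $\pi=\pi(\theta,j)$. For a vertex of type $\theta$, the time of its first ring to $R_j$ has density
\[
m_j\pi\rho\,e^{-\rho s}\big(1-\pi(1-e^{-\rho s})\big)^{m_j-1}
\ \ge\ \frac{e^{-1}}{s_j}\Big(1-\frac1{m_j}\Big)^{m_j-1}\ \ge\ \frac{e^{-2}}{s_j}
\]
at every $s\le s_j$. The interval $(s_{j-1},s_j]$ has length at least $\gamma s_j/2$, and different levels are independent. So a vertex of type $\theta$ is a climber with probability at least $(\gamma/15)^\theta\ge1/F$.

The number of climbers is binomial with mean at least $nq_\theta/(5F)\ge n^{4/5}$. With probability $1-o(1)$ it is therefore at least $nq_\theta/(10F)$.

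Suppose the lemma is false. Then with probability at least $1/3$ there are this many climbers and all loads are at most $\theta/2$. In that event each climber keeps at most $\theta/2$ of its $\theta$ records, and the others are passed. Hence
\[
\sum_{j=1}^\theta\E[P_j^\theta]\ge\frac{\theta nq_\theta}{60F}.
\]
This contradicts \eqref{eq:fewpassed}, since $F^2>120\theta$.
\end{proof}

Call the outcome \emph{good} if at most $q_an$ left vertices have type $a$ for every $a$, and $n/5\le\rho|E(G)|\le n/3$. Let $\opt(G)$ be the expected optimum for $n$ uniform edges of $G$.

\begin{lemma}\label{lem:lbopt}
The outcome is good with probability $1-o(1)$, and $\E[\mathbf 1_{\mathrm{good}}\cdot\opt(G)]=O(1)$.
\end{lemma}

\begin{proof}
The bounds on the types follow from the Chernoff bound, since $q_an\ge n^{9/10}$. The variables $\rho\deg_G(x)$ for $x\in L$ are independent. Each has mean in $[1,1.01]$ and second moment $O(\theta^2F^2)=o(n)$. Chebyshev's inequality gives the bounds on $\rho|E(G)|$.

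Let $Z$ be the multigraph of rings in a time interval of unit length. For good $G$, it has at least $\lceil n/10\rceil$ edges with probability at least $1/2$. Splitting $n$ arrivals into ten blocks shows that $\opt(G)\le20\,\E[M^*(Z)\mid G]$. So it suffices to prove $\E[M^*(Z)]=O(1)$ given any types that satisfy the bounds above.

Let $S$ be the simple graph underlying $Z$. Given the types, its edges are independent. A vertex $x$ of type $a$ is adjacent in $S$ to $y\in R_j$ with probability $p_{xy}\le w(a,j)/m_j$. The matrix $B=(p_{xy})$ has squared Frobenius norm
\[
\|B\|^2\le\frac{|L|}{m_0}+\sum_{j=1}^\theta\frac n{m_j}\Big(q_{j-1}F^{-12}+F^2\sum_{a\ge j}q_a\Big)
\le\frac{|L|}{m_0}+\theta\big(F^{-2}+2F^{-8}\big)\le\frac23.
\]
The expected number of cycles of length $2t$ in $S$ is at most $\operatorname{tr}\big((BB^{\top})^t\big)\le\|B\|^{2t}$. So $S$ has $O(1)$ cycles in expectation. Deleting one edge from each cycle leaves a forest, and a forest has optimum at most $1$. Therefore $\E[M^*(S)]=O(1)$.

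Given $S$, each of its edges has multiplicity at least $t$ in $Z$ with probability at most $\rho^{t-1}=n^{-(t-1)/2}$. The largest multiplicity thus has conditional expectation $O(1)$. Finally, $M^*(Z)$ is at most this multiplicity times $M^*(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take any algorithm for $N$ training edges and $n$ arrivals. Run it in the timed model by giving it the first $N$ training rings and then the arrivals in order. Act arbitrarily if there are fewer than $N$ training rings, or once there have been more than $n$ arrivals.

For good $G$, the expected number of training rings is at least $\max\{2N,2ne^{-\theta}\}$, and the expected number of arrivals is at most $n/3$. So the arbitrary action is needed with probability $o(1)$.

Given $G$, the successive rings are independent uniform edges, independent of the ring times. The run is therefore a prefix of a run in the original model. By Lemma~\ref{lem:lbalg}, with probability at least $1/2-o(1)$ the outcome is good and the algorithm's load in the original model exceeds $\theta/2$.

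By Lemma~\ref{lem:lbopt} and Markov's inequality, there is a constant $C$ such that good outcomes with $\opt(G)>C$ have probability at most $1/10$. Hence some fixed $G$ has $\opt(G)\le C$ and forces load above $\theta/2$ with probability at least $1/3$.
\end{proof}

\textbf{Samples of an Adversarial Input.}
Take $N=n$ above, so that $s_0=10$. Given the multiset of all rings in $[0,11]$, each ring is a training edge independently with probability $10/11$, and the rest arrive in random order. By the proof of Lemma~\ref{lem:lbopt}, good outcomes contribute $O(1)$ to the expected optimum of this multiset. Lemma~\ref{lem:lbalg} then shows that every algorithm has ratio $\Omega(\sqrt{\log n/\log\log n})$, even when a random $10/11$ fraction of a fixed input is revealed in advance.

\section{Conclusion and Future Directions}\label{sec:conc}

The competitive ratio of i.i.d.\ graph balancing falls from $\Theta(\sqrt{\log n})$ to $\Theta(\log\log n)$ as the sample grows, at the rate given by \eqref{eq:phi}. The full power of two choices on an arbitrary graph does not require knowing the graph, but it does require a sample that exceeds the input by a factor $2^{\Omega(\log n/(\log\log n)^2)}$. Two questions remain.

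\begin{itemize}
\item \textbf{Direction 1: The tradeoff for unrelated machines.}
Our lower bound holds there, but our algorithms are proved only for graphs. The path count uses the fact that an edge leaving its tail has just one other place to go. Is $\Theta(\Phi)$ still the answer when jobs have many eligible machines and arbitrary sizes?

\item \textbf{Direction 2: Arrivals that are not identically distributed.}
Suppose each arrival has its own distribution, and we receive $K$ samples from each. Both the backwards analysis of Section~\ref{sec:few} and the comparison with a Poisson multigraph use identical distributions. What is the optimal dependence on $K$ without this assumption?
\end{itemize}

\end{document}
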